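\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PC}{\mathcal P_{\mathcal C}}
\DeclareMathOperator{\rad}{rad}

\title{On the counts of covering numbers and primitive covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McNew and Setty proved that the covering numbers have a natural density $d(\mathcal C)$. We show that their count up to $x$ is $d(\mathcal C)x$ with an error of at most $x\exp(-(c-o(1))\sqrt{\log x}\log\log x)$, where $c=1/\sqrt{2\log 2}$. The same expression bounds the number of primitive covering numbers up to $x$, which improves the known constant by a factor of $\sqrt2$. We also raise the lower bound for that number from $\log x/\log\log x$ to $x^{21/31-o(1)}$. Using a Type II estimate from a recent preprint of OpenAI, we obtain the optimal exponent: there are $x^{1-o(1)}$ primitive covering numbers up to $x$.
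\end{abstract}
\maketitle

\section{Introduction}

A \textit{covering system} is a finite list of residue classes whose union is $\mathbb Z$. The classical example with distinct moduli is
\[0 \bmod 2,\quad 0\bmod 3,\quad 1\bmod 4,\quad 5\bmod 6,\quad 7\bmod 12 .\]
We say that $n$ is a \textit{covering number} when some covering system has distinct moduli, all greater than $1$ and all dividing $n$. So $12$ is a covering number, as are its multiples. A covering number is \textit{primitive} if none of its proper divisors is a covering number. This paper is about how many primitive covering numbers there are, and how quickly the proportion of covering numbers approaches its limit.

\subsection{Notation}
The functions $\tau$, $\omega$, $\sigma$, $\mu$ and $\Lambda$ have their usual meanings, $\tau_k$ is the $k$-fold divisor function, and $h(n)=\sigma(n)/n$. The largest and smallest primes dividing $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$ and $P^-(1)=\infty$. The product of the primes dividing $n$ is $\rad(n)$. The letters $p$ and $q$ are reserved for primes. We write $\mathcal C$ for the set of covering numbers, $\PC$ for the set of primitive ones, and $\mathcal C(x)$, $\PC(x)$ for their counting functions.

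\subsection{Background}
Covering numbers go back to Haight \cite{Haight}, and Sun \cite{Sun} constructed infinitely many primitive ones. Jones and White \cite{JW} found primitive covering numbers outside the shape that Sun had conjectured for them.

Following McNew and Setty \cite{MS}, call $\ell$ \textit{almost-covering} if it is not a covering number, but classes to distinct moduli $d\mid\ell$, $d>1$, can cover all residues modulo $\ell$ except one. Sun's construction, in the form given in \cite[Theorem 4.6]{MS}, can be stated as follows.

\begin{theorem}[Sun; McNew and Setty]\label{thm:sun}
Let $1=s_0<s_1<\dots<s_J$ be integers such that $s_{j-1}\mid s_j$ and $s_{j-1}+1$ is prime for $1\le j\le J$. Then
\[\ell=\prod_{j=1}^J(s_{j-1}+1)^{s_j/s_{j-1}-1}\]
is almost-covering.
\end{theorem}

We call such a sequence a \textit{chain}, and such an $\ell$ \textit{Sun-almost-covering}. It satisfies $P^+(\ell)\le s_J=\tau(\ell)$.

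McNew and Setty \cite[Theorems 2.1 and 2.3]{MS} proved that $\mathcal C$ has a natural density, with $0.103230<d(\mathcal C)<0.103398$. They deduced its existence, without an error term, from the upper bound in
\begin{equation}\label{eq:MS}
\frac{\log x}{\log\log x}\ll\PC(x)\le x\exp\left(\left(-\tfrac1{2\sqrt{\log2}}+o(1)\right)\sqrt{\log x}\log\log x\right).
\end{equation}
The lower bound counts Sun's numbers $2^{p-1}p$, and they leave open the problem of improving it. We know of no later improvement to either side of \eqref{eq:MS}. In contrast, Erd\H os \cite{Erdos} showed in 1935 that there are $x^{1-o(1)}$ primitive abundant numbers up to $x$.

\subsubsection{Shifted primes}
To make $\ell$ small in terms of $\tau(\ell)$ in Theorem \ref{thm:sun}, one needs a chain with small ratios, and in particular primes $p$ for which $p-1$ has only small prime factors. Until recently the best available bound was Lichtman's $P^+(p-1)\le p^{0.2844}$ \cite{Lichtman}. Preprints of OpenAI \cite{OAIsmooth,OAIPD} now reach $p^\epsilon$. Their main theorems do not supply chains, but we will see that an associated bilinear estimate does.

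\section{Results}

Throughout the paper we put
\[\mathcal L(x)=\exp\left(\tfrac1{\sqrt{2\log2}}\sqrt{\log x}\log\log x\right).\]
Our first result makes the existence of the density quantitative.

\begin{theorem}\label{thm:error}
For every $\epsilon>0$ we have $\mathcal C(x)=d(\mathcal C)x+O_\epsilon\left(x\mathcal L(x)^{-1+\epsilon}\right)$.
\end{theorem}

The lemma behind this theorem also removes a quarter of the known interval for $d(\mathcal C)$. This is the only place where we use the machine computations of \cite{MS}, which we have not repeated.

\begin{proposition}\label{prop:numerical}
The computations reported in \cite{MS} imply that $d(\mathcal C)<0.103356$.
\end{proposition}

For the primitive covering numbers, we first replace the constant $0.600\ldots$ in \eqref{eq:MS} by $0.849\ldots$.

\begin{theorem}\label{thm:upper}
As $x\to\infty$ we have $\PC(x)\le x\mathcal L(x)^{-1+o(1)}$.
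\end{theorem}

Our main result is that no bound of this kind can save a power of $x$.

\begin{theorem}\label{thm:lower}
As $x\to\infty$,
\begin{enumerate}
\item[(a)] $\PC(x)\ge x^{21/31-o(1)}$;
\item[(b)] $\PC(x)=x^{1-o(1)}$.
\end{enumerate}
\end{theorem}

We state the two parts separately because their inputs differ. Part (b) uses a Type II estimate, quoted below as Theorem \ref{thm:typeII}, from a preprint that to our knowledge has not been refereed. Nothing else in the paper depends on that estimate. Part (b) determines the exponent of $x$, but it falls short of a lower bound of the same shape as Theorem \ref{thm:upper}. Whether $\PC(x)\ge x\mathcal L(x)^{-O(1)}$ remains open.

In Sun's primitive covering numbers only the largest prime can be chosen freely. Theorem \ref{thm:lower} comes from a family in which nearly all of the primes can.

\begin{theorem}\label{thm:family}
Let $\ell$ be almost-covering and let $s=\tau(\ell)$. Let $d_1,\dots,d_k$ be positive integers, where $k\ge1$, with $\sum_i(d_i+1)^2\le\sqrt s/4$. Suppose that $q,p_1,\dots,p_k$ are distinct primes, not dividing $\ell$, such that
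\[q=s+d_1+\dots+d_k\qquad\text{and}\qquad \frac{s}{d_i+\frac12}\le p_i-s\le\frac s{d_i}\quad(1\le i\le k).\]
Then $\ell qp_1\cdots p_k$ is a primitive covering number.
\end{theorem}

For instance, if $d_i=1$ then $p_i$ may be any unused prime in $[5s/3,2s]$. The covering pattern with $k=1$ already appears in the example $2^8\cdot11\cdot13$ of Jones and White \cite{JW}.

\section{The upper bound and the error term}

The upper bound in \eqref{eq:MS} comes from a restriction on the largest prime factor of a primitive covering number. We gain by restricting all of its prime factors. To do so we fix a residue modulo the smooth part of the number, a device familiar from \cite{FFKPY}.

\begin{lemma}\label{lem:next}
Suppose that $\gcd(m,b)=1$, that $mb$ is a covering number, and that $m$ is not. Then
\[h(b)\ge1+\frac1{\tau(m)}\qquad\text{and}\qquad P^-(b)\le2\omega(b)\tau(m).\]
\end{lemma}

\begin{proof}
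Take a covering system with distinct moduli greater than $1$ dividing $mb$. The congruences whose moduli divide $m$ miss some class modulo $m$. Every other modulus is $de$ with $d\mid m$, $e\mid b$ and $e>1$, and it covers a proportion at most $1/e$ of that class. Hence $\tau(m)(h(b)-1)\ge1$. It follows that
\[\frac1{2\tau(m)}\le\log h(b)<\sum_{p\mid b}\frac1{p-1}\le\frac{\omega(b)}{P^-(b)-1},\]
which gives the second inequality.
\end{proof}

Let $n_p$ be the largest divisor of $n$ composed of primes less than $p$, and put
\[\mathcal G=\{n>1:\ p\le2\omega(n)\tau(n_p)\text{ for every }p\mid n\}.\]
Let $\mathcal I$ be the set of covering numbers $a$ for which $a/P^+(a)$ is not a covering number. If $a\in\mathcal I$ and $p\mid a$, then $a_p$ divides $a/P^+(a)$, so Lemma \ref{lem:next} applies with $m=a_p$. Therefore
\begin{equation}\label{eq:inclusions}
\PC\subseteq\mathcal I\subseteq\mathcal G .
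\end{equation}

\begin{lemma}\label{lem:G}
We have $\sum_{n\le x,\ n\in\mathcal G}\tau(n)\le x\mathcal L(x)^{-1+o(1)}$.
\end{lemma}

\begin{proof}
Let $n\in\mathcal G$, and write $k=\omega(n)$ and $\tau(n)=2^t$, so that $k\le t$. If $p$ is the $j$th largest prime dividing $n$, then $\tau(n_p)\le2^{t-j}$. Thus
\begin{equation}\label{eq:rad}
\log\rad(n)\le k\log(2k)+\log2\sum_{j=1}^k(t-j)\le t\log(2t)+\frac{\log2}2\,t^2 .
\end{equation}
Put $Z=\exp((\log x)^{2/3})$. If $n\le x$ and $\rad(n)<x/Z^2$, then either $n\le x/Z$ or $n$ has a squarefull divisor exceeding $Z$. There are $O(x/\sqrt Z)$ such $n$. For all other $n\le x$ in $\mathcal G$, inequality \eqref{eq:rad} gives $t\ge t_0$, where $t_0\sim\sqrt{2\log x/\log2}$.

For every positive integer $j$ we have
\begin{equation}\label{eq:moment}
\sum_{n\le x}\tau(n)^j\le\sum_{n\le x}\tau_{2^j}(n)\le x(1+\log x)^{2^j}.
\end{equation}
Choose $j$ with $2^j\asymp t_0/\log\log x$. The number of $n\le x$ with $\tau(n)\ge2^{t_0}$ is then at most
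\[x(1+\log x)^{2^j}2^{-jt_0}=x\exp\big(-(1+o(1))t_0\log t_0\big)=x\mathcal L(x)^{-1+o(1)}.\]
So $\mathcal G$ has at most $x\mathcal L(x)^{-1+o(1)}$ elements up to $x$. Now fix $j$ instead. H\"older's inequality and \eqref{eq:moment} bound the sum in the lemma by $x\mathcal L(x)^{-1+1/j+o(1)}$, and $j$ is arbitrary.
\end{proof}

Theorem \ref{thm:upper} follows at once from \eqref{eq:inclusions} and Lemma \ref{lem:G}.

\begin{proof}[Proof of Theorem \ref{thm:error}]
Multiply the prime factors of a covering number in nondecreasing order, and stop when the product first becomes a covering number. This shows that every covering number is uniquely $ab$ with $a\in\mathcal I$ and $P^-(b)\ge P^+(a)$. By inclusion-exclusion,
\begin{equation}\label{eq:legendre}
\mathcal C(x)=\sum_{a\in\mathcal I}\ \sum_{P^+(d)<P^+(a)}\mu(d)\left\lfloor\frac x{ad}\right\rfloor .
\end{equation}
Each product $n=ad$ here lies in $\mathcal G$. Indeed, given $p\mid n$, let $q$ be the least prime factor of $a$ with $q\ge p$. Then $a_q\mid n_p$, and so
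\[p\le q\le2\omega(a)\tau(a_q)\le2\omega(n)\tau(n_p).\]
Each $n$ arises from at most $\tau(n)$ pairs $(a,d)$. Summing Lemma \ref{lem:G} over dyadic intervals gives
\[\sum_{n\in\mathcal G}\tau(n)\min(1,x/n)\le x\mathcal L(x)^{-1+o(1)}.\]
Hence the series $\sum_{a,d}\mu(d)/(ad)$ converges absolutely, and the last display bounds the cost of removing the integer parts in \eqref{eq:legendre}. The sum of the series is therefore $d(\mathcal C)$, and the theorem follows.
\end{proof}

\section{A new family of primitive covering numbers}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Put $b=qp_1\cdots p_k$ and $n=\ell b$. We first construct a covering. The divisors of $\ell$ cover everything outside one class modulo $\ell$. Inside that class, for each divisor $e>1$ of $b$, the $s$ moduli $de$ with $d\mid\ell$ can cover any $s$ classes modulo $e$. Use $e=q$ to leave $d_1+\dots+d_k$ residues modulo $q$, and split these into sets $D_i$ of sizes $d_i$. Use $e=p_i$ to leave a set $E_i$ of $p_i-s$ residues modulo $p_i$. Since $d_i(p_i-s)\le s$, we can use $e=qp_i$ to cover $D_i\times E_i$. Now every integer is covered.

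Suppose next that, for some prime $p\mid n$, there is a covering system with distinct moduli greater than $1$ dividing $n/p$. Let $\ell'=\gcd(\ell,n/p)$. This is not a covering number, so some class modulo $\ell'$ is missed by the congruences whose moduli divide $\ell'$. The other congruences cover that class. Discarding their conditions modulo divisors of $\ell'$, we obtain a covering of $\mathbb Z/b\mathbb Z$ with at most $\tau(\ell')\le s$ classes to each modulus $e\mid b$, $e>1$. If $p\mid b$, then no modulus divisible by $p$ occurs.

Call a residue $c$ modulo $q$ \textit{blocked} if it is one of the classes with $e=q$, or if, for some $i$, more than $s/(d_i+1)$ of the classes with $e=qp_i$ reduce to $c$. Each index $i$ blocks at most $d_i$ residues, so at most $\tau(\ell')+\sum_id_i\le q$ residues are blocked. In fact fewer than $q$ are. If $p\mid\ell$ then $\tau(\ell')<s$, if $p=p_i$ then the index $i$ blocks nothing, and if $p=q$ then nothing is blocked.

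Fix an unblocked residue $c$. The classes with $e=p_i$, together with those with $e=qp_i$ that reduce to $c$, leave $w_i$ residues modulo $p_i$, where
\[w_i\ge p_i-s-\frac s{d_i+1}\ge\frac s{2(d_i+1)^2}.\]
Thus $\lambda=\sum_i1/w_i\le1/(2\sqrt s)$. For each $i$ choose one of these $w_i$ residues uniformly and independently. With $c$, the choices determine a residue modulo $b$. It can only be covered by a class whose modulus is $\prod_{i\in I}p_i$ or $q\prod_{i\in I}p_i$ with $|I|\ge2$. The probability of this is at most
\[2s\sum_{|I|\ge2}\ \prod_{i\in I}\frac1{w_i}\le2s\big(\exp(\lambda)-1-\lambda\big)\le2s\lambda^2\le\frac12 .\]
So some residue is uncovered, a contradiction.
\end{proof}

To count the members of this family we need $\ell$ to be small in terms of $s$. We also need many values of $s$, so that a suitable prime $q$ exists for one of them.

\begin{definition}
A number $\theta\in(0,1/3)$ is \textit{admissible} if there is a constant $B$ with the following property. For all large $X$, at least $X/(\log X)^B$ integers in $[X,4X]$ have the form $\tau(\ell)$, with $\ell$ Sun-almost-covering and $\log\ell\le X^\theta$.
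\end{definition}

\begin{proposition}\label{prop:transfer}
If $\theta$ is admissible, then $\PC(x)\ge x^{1-\theta-o(1)}$.
\end{proposition}

\begin{proof}
We use two classical facts. For large $t$ there is a prime in $(t,t+t^{0.59}]$ \cite{Huxley}. Also, for every $A$, all but $O_A(X/(\log X)^A)$ integers $t\in[X,5X]$ have a prime in $(t,t+X^{1/5}]$. The latter holds with any exponent above $1/6$, by Huxley's density estimate; see \cite{SV}.

Fix $\theta'\in(\theta,1/3)$, and for large $x$ put
\[X=(\log x)^{1/\theta'},\qquad k=\left\lfloor\frac{\log x-X^\theta}{\log(8X)}\right\rfloor-2 .\]
Then $k\sim\log x/\log X$ and $k\le X^{\theta'}$. By admissibility and the second fact, there is a Sun-almost-covering $\ell$ with $\log\ell\le X^\theta$ and $s=\tau(\ell)\in[X,4X]$, together with a prime
\[q=s+k+d_0,\qquad1\le d_0\le X^{1/5}.\]
The interval $[s+s/(d_0+\frac12),\,s+s/d_0]$ has length at least $X^{3/5}/3$, so it contains a prime $p_0$. We have $p_0-s\gg X^{4/5}$, so $p_0\ne q$.

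Let $p_1,\dots,p_k$ be any $k$ distinct primes in $[5s/3,2s]$ other than $p_0$, and put $d_1=\dots=d_k=1$. All of these primes exceed $s\ge P^+(\ell)$, and $\sum_{i=0}^k(d_i+1)^2\ll X^{2/5}$. By Theorem \ref{thm:family}, the number $\ell qp_0p_1\cdots p_k$ is a primitive covering number. It is at most $\exp(X^\theta)(8X)^{k+2}\le x$. There are $N\ge X/(4\log X)$ primes from which to choose $p_1,\dots,p_k$. Hence
\[\PC(x)\ge\binom Nk\ge\left(\frac Nk\right)^k\ge x^{1-\theta'-o(1)},\]
and we let $\theta'$ tend to $\theta$.
\end{proof}

\section{Lower bounds for \texorpdfstring{$\PC(x)$}{PC(x)}}

\subsection{Chains of length four}
Maynard \cite[Corollary 1.4]{Maynard} proved that, for all $\epsilon,A>0$,
\begin{equation}\label{eq:maynard}
\sum_{m_1\le y^{1/21}}\ \sum_{m_2\le y^{10/21-\epsilon}}\left|\pi(y;m_1m_2,1)-\frac{\pi(y)}{\varphi(m_1m_2)}\right|\ll_{\epsilon,A}\frac y{(\log y)^A}.
\end{equation}

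\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Fix a small $\epsilon>0$, and put $y=X^{21/31}$ and $Y=\frac12y^{11/21-\epsilon}$. Consider the integers $s_1\in[\frac12y^{1/21},y^{1/21}]$ with $s_1+1$ prime. Their reciprocal sum is $\gg1/\log y$. By the Bombieri--Vinogradov theorem there are $\gg Y/(\log y)^2$ pairs $(s_1,s_2)$ in which $s_1\mid s_2$ and $s_2+1$ is a prime in $(Y/2,Y]$.

The pairs $(m_1,m_2)=(s_1,s_2/s_1)$ lie in the range of \eqref{eq:maynard}. Applying it at $y$ and at $2y$, we obtain $\gg y/(\log y)^3$ triples $(s_1,s_2,s_3)$ in which, in addition, $s_2\mid s_3$ and $s_3+1$ is a prime in $(y,2y]$. Finally let $s_4/s_3$ be any integer in $[\frac32y^{10/21},2y^{10/21}]$.

This gives $\gg X/(\log X)^3$ chains with $s_4\in[X,4X]$. Each value of $s_4$ ends at most $\tau_4(s_4)$ of them. Since $\sum_{n\le4X}\tau_4(n)^2\ll X(\log X)^{15}$, the Cauchy--Schwarz inequality gives $\gg X/(\log X)^{21}$ distinct values of $s_4$. Every ratio in these chains is $O(y^{10/21+\epsilon})$, so the numbers $\ell$ of Theorem \ref{thm:sun} satisfy $\log\ell\le X^{10/31+\epsilon}$ for large $X$. Thus $10/31+\epsilon$ is admissible, and Proposition \ref{prop:transfer} applies.
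\end{proof}

\subsection{A Type II estimate}
For the rest of this section $x$ denotes the size of the primes being sought. Put $L=\log x$ and $z=\exp(L^{0.24})$, and call $n$ \textit{sifted} if $P^-(n)>z$. Given fixed exponents $0.1<a_1<\dots<a_K<0.2$, let $\mathcal B_i$ be the set of primes in $[\exp(L^{a_i}),\exp(2L^{a_i})]$. We call these the \textit{marked} primes. Let $V_i=\sum_{p\in\mathcal B_i}1/p=\log2+o(1)$, let $\omega_i(u)$ count the primes of $\mathcal B_i$ dividing $u$, and define
\[\mathcal W(u)=\prod_{i=1}^K\frac{2^{1-\omega_i(u)}\omega_i(u)}{V_i}.\]
Then $0\le\mathcal W(u)\ll_K1$.

The following estimate is \cite[Lemma 10.2]{OAIroots}, which extends \cite[Theorem 3.1]{OAIPD}. We take it from the statement reproduced in \cite[Section 4]{OAIsim}.

\begin{theorem}[OpenAI]\label{thm:typeII}
Fix $\delta,D>0$. Let $M,N\ge x^\delta$ with $x/4\le MN\le2x$. Let $F$ satisfy $|F(u)|\le1$ and $F(pu)=F(u)$ for all $u\ge1$ and all marked primes $p$. Let $\alpha_m$ and $\beta_n$ have absolute value at most $L^2$ and be supported on sifted integers in $[M,2M]$ and $[N,2N]$ respectively. Suppose that for every fixed $A>0$,
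\begin{equation}\label{eq:cancel}
\sum_{m\in I}\alpha_m\chi(m)m^{it}\ll_AML^{-A}
\end{equation}
uniformly in intervals $I$, Dirichlet characters $\chi$ of modulus at most $L^A$, and real $t$ with $|t|\le2MNL^A$. If $K$ is large enough in terms of the fixed data, independently of the $a_i$, then
\[\sum_{m,n}\alpha_m\beta_nF(mn-1)\mathcal W(mn-1)\ll xL^{-D}.\]
The implied constant may depend on the $a_i$ and on the constants in \eqref{eq:cancel}. It is otherwise uniform in $F$, $M$, $N$ and the coefficients.
\end{theorem}

We will apply this with $\mu_z$, the restriction of $\mu$ to the sifted integers. Rankin's method, with exponent $1/\log z$, gives
\begin{equation}\label{eq:rankin}
\sum_{e>Z,\ P^+(e)\le z}\frac1e\ll Z^{-1/\log z}\log z .
\end{equation}

\begin{lemma}\label{lem:mobius}
Fix $\delta,A>0$. Uniformly for $y\ge x^\delta$, characters $\chi$ of modulus at most $L^A$, and $|t|\le x^2$, we have
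\[\sum_{m\le y}\mu_z(m)\chi(m)m^{it}\ll\frac y{(\log y)^A}.\]
Moreover,
\[\sum_{m\le y}\frac{\mu_z(m)}m\ll L^{-A},\qquad-\sum_{m\le y}\frac{\mu_z(m)\log m}m=\prod_{p\le z}\left(1-\frac1p\right)^{-1}+O(L^{-A}).\]
\end{lemma}

\begin{proof}
With $\mu$ in place of $\mu_z$, the first bound is a standard consequence of Siegel's theorem and the Vinogradov--Korobov zero-free region for Dirichlet $L$-functions (see \cite[Chapter 9]{Montgomery}). Now $\mu_z$ is the convolution of $\mu$ with the indicator function of the integers $e$ with $P^+(e)\le z$. For $e\le\sqrt y$ use the bound for $\mu$, with $\delta/2$ and $A+1$. For $e>\sqrt y$ use \eqref{eq:rankin}, noting that $\log z\ll(\log y)^{0.24}$. This proves the first bound.

By partial summation, the other two sums differ by $O(L^{-A})$ from the corresponding infinite series. Those series equal $G(1)$ and $G'(1)$, where $G(w)=\zeta(w)^{-1}\prod_{p\le z}(1-p^{-w})^{-1}$.
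\end{proof}

\subsection{Chains of any length}
The next lemma adds one term to many chains at once. We keep small odd primes out of the terms, so that they are available for marking at later steps.

\begin{lemma}\label{lem:step}
Fix $0<\eta<1$, $B>0$ and $0.1<\gamma'<\gamma<0.2$, and let $x$ be large. Let $\mathcal S$ be a set of even positive integers up to $x^{1-\eta}$, having no odd prime factor up to $\exp(L^\gamma)$, with $\sum_{s\in\mathcal S}1/s\ge L^{-B}$. Then there are at least $xL^{-2B-8}$ integers $s'\in[x,2x]$ such that $s'+1$ is prime, $s'$ is a multiple of an element of $\mathcal S$, and $s'$ has no odd prime factor up to $\exp(L^{\gamma'})$.
\end{lemma}

\begin{proof}
Put $\delta=\eta/10$, $U=x^\delta$ and $D=2B+13$. Take $K$ as in Theorem \ref{thm:typeII}, with the constants in \eqref{eq:cancel} supplied by Lemma \ref{lem:mobius}, and choose all the $a_i$ in $(\gamma',\gamma)$. The marked primes then exceed $\exp(L^{\gamma'})$, are less than $z$, and divide no element of $\mathcal S$.

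Let $F(u)$ count the representations $u=srj$ in which $s\in\mathcal S$, $r$ is composed of marked primes, and $j$ is sifted. Here $r$ is necessarily the whole marked part of $u$. Hence $F(pu)=F(u)$ for marked $p$, and $F(u)\le\tau(u)$, and $\mathcal W(srj)=\mathcal W(r)$. Fix a nonzero smooth function $\Psi\ge0$ with compact support in $(1,2)$. Put
\[w(n)=\Psi(n/x)F(n-1)\mathcal W(n-1)\]
for sifted $n>1$, and $w(n)=0$ otherwise. If $p$ is a prime with $w(p)>0$, then $s'=p-1$ has the required properties. We will bound $\sum_nw(n)\Lambda(n)$ from below. Call a quantity \textit{negligible} if it is $O_A(xL^{-A})$ for every $A$.

\medskip\noindent\textit{Step 1: distribution in progressions.}
We claim that
\begin{equation}\label{eq:mass}
xL^{-B-1}\ll\sum_nw(n)\ll xL,
\end{equation}
and that for $f=1$ and $f=\log$ the quantity
\begin{equation}\label{eq:typeI}
\sum_{\substack{d\le U^2\\ d\text{ sifted}}}\bigg|\sum_{n\equiv0\,(\mathrm{mod}\,d)}w(n)f(n)-\frac1d\sum_nw(n)f(n)\bigg|
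\end{equation}
is negligible. The upper bound in \eqref{eq:mass} holds because $w(n)\ll\tau(n-1)$.

Write $n=srj+1$. By \eqref{eq:rankin}, the terms with $r>U$ have total weight $O(x\exp(-\sqrt L))$. By the Cauchy--Schwarz inequality and \eqref{eq:moment}, they remain negligible when weighted by $L\tau(n)$. So we may discard them.

Fix $s$ and $r\le U$, and put $T=x/(sr)\ge U^9$. For $p\le z$, requiring $j$ and $srj+1$ to be sifted excludes $\rho(p)$ classes of $j$ modulo $p$, where $\rho(p)=1$ if $p\mid sr$ and $\rho(p)=2$ otherwise. Since $s$ is even,
\[V=\prod_{p\le z}\left(1-\frac{\rho(p)}p\right)\gg(\log z)^{-2}\ge L^{-1}.\]
Let $d\le U^2$ be sifted and coprime to $s$. The condition $d\mid srj+1$ puts $j$ in one class modulo $d$. Apply the fundamental lemma of the sieve \cite[Chapter 6]{IK} with level $U$. For $y\le2T$, the number of $j\le y$ in this class with $j$ and $srj+1$ sifted is
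\[\frac{yV}d\left(1+O\big(U^{-1/\log z}\big)\right)+O(UL)=\frac{yV}d+O\left(\frac Td\exp(-\sqrt L)\right).\]
By partial summation, the pair $(s,r)$ therefore contributes
\begin{equation}\label{eq:pair}
\frac{\mathcal W(r)T}d\left(V\int\Psi(\xi)f(x\xi)\,d\xi+O\big(L\exp(-\sqrt L)\big)\right)
\end{equation}
to the sum of $w(n)f(n)$ over multiples of $d$. This includes the case $d=1$, so the main terms cancel in \eqref{eq:typeI}. The errors are negligible because $\sum1/(dsr)\ll L^3$.

If $\gcd(d,s)>1$, then $d$ never divides $srj+1$, and the pair contributes $O(TL/d)$ to \eqref{eq:typeI}. For these sifted $d$ we have
\[\sum_d\frac1d\ll L\sum_{p\mid s,\ p>z}\frac1p\ll\frac{L^2}z,\]
so their total is negligible as well.

Finally, the integers $r$ consisting of one prime from each $\mathcal B_i$ are at most $U$, and the sum of $\mathcal W(r)/r$ over them is exactly $1$. So \eqref{eq:pair} with $d=1$ and $f=1$ gives the lower bound in \eqref{eq:mass}.

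\medskip\noindent\textit{Step 2: the main term.}
Let $\beta(k)=\sum_{e\mid k,\ e>U}\Lambda(e)$, so that $0\le\beta(k)\le\log k$. For sifted $n>U$, Vaughan's identity reads
\[\Lambda(n)=\sum_{\substack{d\mid n\\ d\le U}}\mu_z(d)\log\frac nd-\sum_{\substack{de\mid n\\ d,e\le U}}\mu_z(d)\Lambda(e)+\sum_{\substack{mk=n\\ m,k>U}}\mu_z(m)\beta(k).\]
Multiply by $w(n)$ and sum over $n$. In the second sum, the total coefficient of any given product $de$ is at most $L$ in absolute value. So by \eqref{eq:typeI} the first two sums contribute, up to a negligible error,
\[\sum_nw(n)\sum_{d\le U}\frac{\mu_z(d)}d\bigg(\log n-\log d-\sum_{\substack{e\le U\\ e\text{ sifted}}}\frac{\Lambda(e)}e\bigg).\]
By Lemma \ref{lem:mobius} and \eqref{eq:mass}, this differs negligibly from
\[\prod_{p\le z}\left(1-\frac1p\right)^{-1}\sum_nw(n)\gg xL^{-B-1}.\]

\medskip\noindent\textit{Step 3: the bilinear term.}
The third sum contributes
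\[\sum_{\substack{m,k>U\\ k\text{ sifted}}}\mu_z(m)\beta(k)\Psi(mk/x)F(mk-1)\mathcal W(mk-1).\]
Replace $F$ by $F_0=\min(F,L^{B+10})$, which is still invariant under multiplication by marked primes. The error is
\[\ll L^{-B-9}\sum_{2\le n\le2x}\tau(n)\tau(n-1)^2\ll xL^{-B-2}.\]
Split the sum into $O(L)$ boxes $M<m\le2M$, $N<k\le2N$, with $M,N\ge U$ and $x/4\le MN\le2x$. In each box write $\Psi(mk/x)=\int_{\mathbb R}\psi(v)(mk/x)^{iv}\,dv$, where $\psi$ decays faster than any power of $|v|$. The range $|v|>L$ is negligible by the trivial bound. For $|v|\le L$, Lemma \ref{lem:mobius} shows that $\alpha_m=\mu_z(m)m^{iv}$ satisfies \eqref{eq:cancel} uniformly in $v$. Apply Theorem \ref{thm:typeII} with these $\alpha_m$, with $\beta(k)k^{iv}$ restricted to sifted $k$, and with the function $L^{-B-10}F_0$. The boxes contribute $O(xL^{B+11-D})=O(xL^{-B-2})$ in total.

\medskip
Steps 2 and 3 give $\sum_nw(n)\Lambda(n)\gg xL^{-B-1}$. On the other hand,
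\[\sum_nw(n)^2\Lambda(n)^2\ll L^2\sum_{u\le2x}\tau(u)^2\ll xL^5.\]
By the Cauchy--Schwarz inequality, $w(n)\Lambda(n)>0$ for $\gg xL^{-2B-7}$ integers $n$. All but $O(\sqrt x)$ of them are prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Fix $J\ge4$ and exponents
\[0.2>\gamma_1>\gamma_1'>\gamma_2>\gamma_2'>\dots>\gamma_J>\gamma_J'>0.1 .\]
For large $X$ put $x_j=X^{j/J}$, and let $\mathcal S_0=\{2\}$. For $j=1,\dots,J$ in turn, apply Lemma \ref{lem:step} to $\mathcal S_{j-1}$ with $x=x_j$, $\eta=1/(2J)$, $(\gamma,\gamma')=(\gamma_j,\gamma_j')$ and $B=B_j$, where $B_1=1$ and $B_{j+1}=2B_j+9$. Let $\mathcal S_j\subseteq[x_j,2x_j]$ be the resulting set. For $j<J$ it satisfies the hypotheses of the next step: its reciprocal sum is at least $\frac12(\log x_j)^{-2B_j-8}$, and
\[2x_j\le x_{j+1}^{1-\eta},\qquad(\log x_j)^{\gamma_j'}\ge(\log x_{j+1})^{\gamma_{j+1}}.\]

The set $\mathcal S_J\subseteq[X,2X]$ has at least $X/(\log X)^{2B_J+8}$ elements. Each of them ends a chain $1,s_1,\dots,s_J$ with $s_j\in\mathcal S_j$, and the ratios in this chain lie between $\frac12X^{1/J}$ and $2X^{1/J}$. The corresponding $\ell$ in Theorem \ref{thm:sun} has $\log\ell\ll_JX^{1/J}\log X$. So every $\theta\in(1/J,1/3)$ is admissible. Since $J$ is arbitrary, Proposition \ref{prop:transfer} completes the proof.
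\end{proof}

\section{A numerical upper bound for \texorpdfstring{$d(\mathcal C)$}{d(C)}}

We use two outputs of the computations in \cite{MS}. The first is their Table 2, which lists all primitive covering numbers below $773500$. The second is the bound $0.103398$, obtained in \cite[Sections 5 and 6]{MS} by partitioning the integers into sets
\[M_{a,p}=\{ab:P^-(b)\ge p\}\]
and adding up bounds for the density of $\mathcal C$ in each set. The partition comes from a tree search guided by a majorant $c'(n)$ for $c(n)$, where $c(n)-1$ is the largest proportion of the integers that distinct divisors $d>1$ of $n$ can cover.\footnote{The inequality $c\le c'$ rests on \cite[Lemma 4.10]{MS}, which in general needs a positivity hypothesis: for four moduli $2$ and six moduli $3$ its bound is $0$. Under that hypothesis it is Shearer's theorem. The hypothesis holds as long as $c'<2$ along a branch of the tree. Indeed, the moduli added at each step share a prime, so the alternating sum is affine in their weights, and \cite[Theorems 2.10 and 4.1]{SS} apply.} If $m$ is a vertex of the tree, $p\ge P^+(m)$ is below their cutoff, and $c'(mp)\ge2$, then $M_{mp,p}$ is one of the parts and is counted with its full density. We show that ten such parts contain many integers outside $\mathcal C$.

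\begin{proof}[Proof of Proposition \ref{prop:numerical}]
For $n=4b$ with $\gcd(b,6)=1$ and $\omega(b)\le3$, \cite[Definition 5.1]{MS} reads
\[c'(n)=\frac74+\frac14\sum_{d\mid b,\ d>1}\frac{\kappa_{\omega(d)}}d,\qquad(\kappa_1,\kappa_2,\kappa_3)=(3,-6,3).\]
For the three values of $m$ below and primes $p>7$, this gives $c'(m)=2-u/m$ and $c'(mp)=2+(v/p-u)/m$.
\[
\begin{array}{r|c|c|l|c|c}
m&u&v&\text{primes }p&\tau(mp)&\text{saving}\\ \hline
700&10&141&11,13&36&2.85\cdot10^{-5}\\
3500&35&666&11,13,17,19&48&0.89\cdot10^{-5}\\
4900&31&855&13,17,19,23&54&0.51\cdot10^{-5}
\end{array}
\]
Each $m$ is a vertex of the tree. The test in \cite[Section 6]{MS} asks that $c'(m)<2$, and that an upper bound for the density of $\{b:P^-(b)\ge11,\ h(b)>2/c'(m)\}$ exceed $5m\cdot2^{-60}$. That density is at least $8/385$, as the multiples of $11$ show. Each listed $a=mp$ has $c'(a)\ge2$, so $M_{a,p}$ is counted in full. However, no entry of \cite[Table 2]{MS} divides $a$, so $a\notin\mathcal C$.

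The integers $b$ with $P^-(b)>47$ have density greater than $0.1387$. The mean of $h(b)$ over them is $\prod_{q>47}(1-q^{-2})^{-1}<1.0039$. By Lemma \ref{lem:next} and Markov's inequality, $ab$ is a covering number for a proportion at most $0.0039\,\tau(a)$ of these $b$. So the bound for $M_{a,p}$ may be lowered by
\[\frac{0.1387\,(1-0.0039\,\tau(a))}a.\]
The last column of the table is the sum of these amounts over each row, rounded down. Their total exceeds $4.2\cdot10^{-5}$, so $d(\mathcal C)<0.103398-0.000042=0.103356$.
\end{proof}

\end{document}
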